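\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\EE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\WW}{\mathcal W}
\newcommand{\BR}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Asymptotics for fractional logistic equations]{A short proof of the asymptotics for degenerate logistic equations with fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
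We give a short analytic proof of Klimsiak's theorem on the degenerate logistic equation with Dirichlet fractional Laplacian. The theorem says that when time and the absorption exponent tend to infinity, in either order, the solutions converge uniformly and in energy to the solution of an obstacle problem. The proof uses a comparison principle and Picone's identity in place of stochastic analysis, and it includes the uniqueness for the limit problem. It also shows that the convergence with respect to the exponent is uniform on unbounded time intervals.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\alpha\in(0,1)$, $a\ge0$ and a bounded Lipschitz domain $D\subset\BR^d$, $d\ge2$. This paper is concerned with the behaviour, for large $p>1$ and large $t$, of the solution of
\begin{equation}\label{eq.P}
\left\{\begin{array}{ll}
\partial_tv_p-\Delta^\alpha v_p=av_p-bv_p^p&\text{in }D\times(0,\infty),\smallskip\\
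v_p=0&\text{in }D^c\times(0,\infty),\smallskip\\
v_p(0)=\varphi&\text{in }D,
\end{array}\right.
\end{equation}
where $\Delta^\alpha=-(-\Delta)^\alpha$. The equation models a population which spreads by jumps and suffers from crowding only where $b>0$. Our standing hypotheses are the following.
\begin{enumerate}
\item[(H1)] $b\ge0$ is a bounded Borel function on $D$, not a.e.\ zero, and $\{b>0\}=G:=D\setminus\overline D_0$ for some Lipschitz domain $D_0\subset D$.
\item[(H2)] $\varphi\ge0$ is a bounded Borel function on $D$, not a.e.\ zero, and $\varphi\le1$ on $G$.
\end{enumerate}

The observation that a growing power turns into a constraint is due to Boccardo and Murat \cite{BM}. For the Laplacian on smooth domains, the stationary logistic problem was treated by Dancer, Du and Ma \cite{DD1,DD2,DDM}, and the evolution problem by Rodrigues and Tavares \cite{RT}. The fractional case was settled by Klimsiak \cite{K1,K2}. To describe his theorem, let $\mathbb I_G$ equal $1$ on $G$ and $\infty$ elsewhere. Three further problems are involved, each posed in $D$ with zero exterior condition:
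\begin{gather}
\max\{\partial_tv-\Delta^\alpha v-av,\ v-\mathbb I_G\}=0,\qquad v(0)=\varphi,\label{eq.PO}\\
-\Delta^\alpha u_p=au_p-bu_p^p,\qquad u_p>0,\label{eq.E}\\
\max\{-\Delta^\alpha u-au,\ u-\mathbb I_G\}=0,\qquad u>0.\label{eq.EO}
\end{gather}
First, \eqref{eq.PO} has a unique solution $v$, and for $0<\delta\le T$,
\begin{equation}\label{eq.a}
\sup_{\delta\le t\le T}\|v_p(t)-v(t)\|_\infty+\int_0^T\|v_p(t)-v(t)\|_{H^\alpha_0(D)}\,dt\to0\quad\text{as }p\to\infty,
\end{equation}
with $\delta=0$ allowed when $\varphi\in C_0(D)$. Second, \eqref{eq.E} is solvable exactly when $\lambda_1^D<a<\lambda_1^{D_0}$, where $\lambda_1^U$ is the first Dirichlet eigenvalue of $-\Delta^\alpha$ in $U$. Third, for such $a$ each of the problems \eqref{eq.E}, \eqref{eq.EO} has a unique solution, and
\begin{align}
\|v(t)-u\|_\infty+\|v(t)-u\|_{H^\alpha_0(D)}&\to0\quad\text{as }t\to\infty,\label{eq.b}\\
\|v_p(t)-u_p\|_\infty+\|v_p(t)-u_p\|_{H^\alpha_0(D)}&\to0\quad\text{as }t\to\infty,\label{eq.c}\\
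\|u_p-u\|_\infty+\|u_p-u\|_{H^\alpha_0(D)}&\to0\quad\text{as }p\to\infty.\label{eq.d}
\end{align}

The proof in \cite{K1} represents the limit of $bv_p^p$, which is only a measure, by an additive functional of the stable process. It uses the It\^o and Feynman--Kac formulas, reflected backward stochastic equations and intrinsic ultracontractivity. It also needs the continuity of solutions of the obstacle problems in advance, and it takes the uniqueness for \eqref{eq.EO} from the separate paper \cite{K2}. For fixed $p$ and smooth domains, analytic treatments of \eqref{eq.E} have since appeared in \cite{CSW,GK}, and \cite{CSW} also has large-time results. These papers do not study the limit of large exponents.

Here we prove all of the above statements, uniqueness included (Theorems \ref{th.p}, \ref{th.t} and \ref{th.e}). We rely only on the standard facts (F1)--(F3) of Section \ref{sec2}, and on no result of \cite{K1,K2}. The obstacle problem is treated throughout as the case $p=\infty$ of \eqref{eq.P}, and the limit measure never appears. The proof has three ingredients.
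\begin{enumerate}
\item[(i)] For $\theta<1$ and large $p$, the function $\theta v$ is almost a subsolution of \eqref{eq.P}, while $\theta v_p$ is a subsolution of \eqref{eq.PO} as soon as it lies below the obstacle. So the uniform convergence in \eqref{eq.a} reduces to the bound $v_p\le1+o(1)$ on $G$, which we obtain from the heat kernel of the whole space.
\item[(ii)] Picone's identity gives one inequality, valid for all $p\in(1,\infty]$. It implies uniqueness for \eqref{eq.E} and \eqref{eq.EO}, the necessity of $a<\lambda_1^{D_0}$, and the monotonicity of $t\mapsto\|v_p(t)-u_p\|_{L^2}$. Convergence along a single sequence of times is therefore enough.
\item[(iii)] Extinction is ruled out by truncating $\varphi$ with a small multiple of the first eigenfunction. This needs neither a Hopf lemma nor a substitute for it.
\end{enumerate}
The argument gives slightly more than \cite{K1}. We do not require $b$ to be locally bounded away from zero in $G$, nor $\varphi\in H^\alpha_0(D)$ in \eqref{eq.b}. For $\lambda_1^D<a<\lambda_1^{D_0}$, the supremum in \eqref{eq.a} may be taken over all $t\ge\delta$.

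The individual tools are old. The energy estimates, the use of $\int bv_p^{p+1}$ to detect the constraint, and the factor $\theta$ (applied there to test functions) are in \cite{RT}, which follows \cite{BM}. Lemma \ref{lm.over} adapts the classical proof of boundary regularity under a cone condition. Proving uniqueness with quotients as test functions is the method of Brezis and Oswald \cite{BO}. For the nonlocal Picone identity see \cite{FS,BF}, and for uses of Picone's identity in population models see \cite{CSW,FL}. Proposition \ref{prop.cut} is known (see \cite{FKLM,K1}), and we prove it by the usual compactness argument, found for instance in \cite{CSW}.

\section{Preliminary results}\label{sec2}

Functions on $D$ are extended by zero to $\BR^d$, and inequalities between functions hold a.e. We write $m$ for the Lebesgue measure, $(\cdot,\cdot)$ for the integral of a product over $D$, and $\|\cdot\|_q$ for the $L^q$ norm. Note that $m(\partial D_0)=0$.

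\subsection{The Dirichlet fractional Laplacian and its semigroup}

The form of $-\Delta^\alpha$ is
\[
\EE(w,\xi)=\iint_{\BR^d\times\BR^d}(w(x)-w(y))(\xi(x)-\xi(y))\,j(x-y)\,dx\,dy,\qquad j(x)=\frac{c_{d,\alpha}}{|x|^{d+2\alpha}},
\]
with a constant $c_{d,\alpha}>0$. We put $\EE(w)=\EE(w,w)$. For a bounded Lipschitz domain $U$, let $H^\alpha_0(U)$ be the closure of $C_c^\infty(U)$ in $H^\alpha(\BR^d)$. Let $(P^U_t)$ be the self-adjoint semigroup on $L^2(U)$ associated with $(\EE,H^\alpha_0(U))$. We use the following two facts.
\begin{enumerate}
\item[(F1)] $H^\alpha_0(U)$ consists of all $w\in H^\alpha(\BR^d)$ vanishing a.e.\ outside $U$. It is compactly embedded in $L^2(U)$, and $\EE(\cdot)^{1/2}$ is an equivalent norm on it. See \cite[Theorem 3.29]{McL} or \cite{FSV}, and \cite[Sections 6, 7]{DPV}.
\item[(F2)] $P^U_t$ maps $L^\infty(U)$ into $C_0(U)$ and has a kernel satisfying
\[
0<p_U(t,x,y)\le g_t(x-y),\quad x,y\in U,\qquad g_t(x)=t^{-d/(2\alpha)}g(t^{-1/(2\alpha)}x).
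\]
Here $g$, the stable density, is a bounded, continuous, strictly positive probability density on $\BR^d$. See \cite[Section 2]{CS} and \cite[Section 4.4]{FOT}.
\end{enumerate}
We abbreviate $V=H^\alpha_0(D)$ and $P_t=P^D_t$. By (F2),
\begin{equation}\label{eq.ultra}
\|P_tf\|_\infty\le t^{-d/(4\alpha)}\|g\|_2\|f\|_2 .
\end{equation}
The formula for $\EE$ shows that $\EE(w,w^+)\ge0$, that $\EE(|w|)\le\EE(w)$, and that $\EE(\cdot)$ is lower semicontinuous on $L^2$. Together with (F1), it shows that $f(w_1,w_2)\in V$ if $w_1,w_2\in V$, $f(0,0)=0$ and $f$ is Lipschitz on the range of $(w_1,w_2)$.

By (F1), the infimum $\lambda_1^U$ of $\EE(w)/\|w\|_2^2$ over $H^\alpha_0(U)\setminus\{0\}$ is attained at some $\psi_U\ge0$. Since $\psi_U=e^{\lambda_1^Ut}P^U_t\psi_U$, this eigenfunction is bounded and strictly positive in $U$. We normalize it by $\|\psi_U\|_\infty=1$.

\subsection{A common formulation of the four problems}

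For $1<p<\infty$ set
\[
\beta_p(w)=b(w^+)^p,\qquad B_p(w)=\frac1{p+1}\int_Db(w^+)^{p+1}\,dm .
\]
Set $\beta_\infty=0$. Let $B_\infty(w)=0$ if $w\le1$ on $G$, and $B_\infty(w)=\infty$ otherwise. For $p\in(1,\infty]$ define $K_p=\{w\in V:B_p(w)<\infty\}$ and
\begin{gather*}
\Phi_p(w)=\tfrac12\EE(w)+B_p(w),\qquad J_p(w)=\Phi_p(w)-\tfrac a2\|w\|_2^2,\\
\cA_p(w;\xi)=\EE(w,\xi)+(\beta_p(w)-aw,\xi).
\end{gather*}
The functional $\Phi_p$ is convex and lower semicontinuous on $L^2(D)$, with domain $K_p$. Also
\begin{equation}\label{eq.Phi}
K_\infty\subset K_p,\qquad 0\le\Phi_p(\eta)-\Phi_\infty(\eta)\le\frac{\|b\|_1}{p+1},\quad\eta\in K_\infty .
\end{equation}
For $w\in K_p$ and $f\in L^2(D)$, the relation $aw+f\in\partial\Phi_p(w)$ means that
\begin{equation}\label{eq.sub}
\Phi_p(w)\le\Phi_p(\eta)+(aw+f,w-\eta),\quad\eta\in K_p .
\end{equation}
This is equivalent to
\begin{equation}\label{eq.vi}
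\cA_p(w;\eta-w)\ge(f,\eta-w),\quad\eta\in K_p .
\end{equation}
Indeed, \eqref{eq.vi} implies \eqref{eq.sub} by convexity. For the converse, replace $\eta$ by $w+s(\eta-w)$, divide by $s$, and let $s\searrow0$ using monotone convergence.

\begin{definition}
Let $p\in(1,\infty]$. Suppose that $z\in C([\tau,T];L^2(D))$, that $z\in H^1(s,T;L^2(D))$ for every $s\in(\tau,T)$, and that $z(t)\in K_p$ for a.e.\ $t$. We call $z$ a \emph{$p$-solution} on $[\tau,T]$ if for a.e.\ $t$,
\begin{equation}\label{eq.sol}
(z',\eta-z)+\cA_p(z;\eta-z)\ge0,\quad\eta\in K_p,
\end{equation}
and a \emph{$p$-subsolution} if for a.e.\ $t$,
\begin{equation}\label{eq.subsol}
(z',\xi)+\cA_p(z;\xi)\le0,\quad0\le\xi\in V .
\end{equation}
A \emph{$p$-steady state} is a $p$-solution which is independent of $t$ and strictly positive a.e.\ in $D$.
\end{definition}

Taking $\eta=z-\xi$ shows that every $p$-solution is a $p$-subsolution. The last fact we quote is the basic existence theorem for gradient flows \cite[Theorem 3.6 and Proposition 3.12]{Br}.
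\begin{enumerate}
\item[(F3)] Let $\Phi:L^2(D)\to[0,\infty]$ be convex and lower semicontinuous, and let $\varphi$ lie in the closure of $\{\Phi<\infty\}$. There is a unique $z\in C([0,\infty);L^2(D))\cap H^1_{loc}((0,\infty);L^2(D))$ such that $z(0)=\varphi$ and $az-z'\in\partial\Phi(z)$ for a.e.\ $t$. Moreover, $\Phi(z(t))<\infty$ for $t>0$, and $J=\Phi-\frac a2\|\cdot\|_2^2$ satisfies
\begin{equation}\label{eq.en}
J(z(t))+\int_s^t\|z'\|_2^2\,dr=J(z(s)),\quad0<s\le t .
\end{equation}
If $\Phi(\varphi)<\infty$, then $s=0$ is allowed.
\end{enumerate}
The function $\varphi$ in (H2) lies in the $L^2$ closure of $K_\infty$. To see this, approximate it separately on $D_0$ and on $G$ by test functions, with values in $[0,1]$ on $G$. Thus for each $p\in(1,\infty]$ there is a unique $p$-solution $v_p$ on $[0,\infty)$ with $v_p(0)=\varphi$. We write $v=v_\infty$. Remark \ref{rem.weak} below checks that these are the weak solutions considered in \cite{K1}.

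\subsection{Comparison principle and energy estimates}

\begin{lemma}\label{lm.comp}
Let $p\in(1,\infty]$. If $z$ is a $p$-subsolution and $w$ is a $p$-solution on $[\tau,T]$, then
\[
z(t)-w(t)\le e^{a(t-\tau)}P_{t-\tau}\big[(z(\tau)-w(\tau))^+\big],\quad t\in[\tau,T].
\]
\end{lemma}
\begin{proof}
Let $y(t)$ be the right-hand side. Then $y\ge0$, and $(y'-ay,\xi)+\EE(y,\xi)=0$ for $\xi\in V$ and $t>\tau$. Put $h=z-w-y$. Since $w+h^+\le w\vee z$, we have $w+h^+\in K_p$. Use \eqref{eq.subsol} with $\xi=h^+$, and \eqref{eq.sol} for $w$ with $\eta=w+h^+$. Subtracting gives
\[
(h'-ah,h^+)+\EE(h,h^+)+(\beta_p(z)-\beta_p(w),h^+)\le0 .
\]
Here $0\le\beta_p(w)h^+\le\beta_p(z)h^+$, and the last function is integrable by \eqref{eq.subsol}. So the second and third terms are nonnegative, and $\frac d{dt}\|h^+\|_2^2\le2a\|h^+\|_2^2$. As $h^+(\tau)=0$, we get $h^+=0$.
\end{proof}

Since $0$ is a $p$-solution, the lemma yields
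\begin{equation}\label{eq.dom}
0\le v_p(t)\le e^{a(t-s)}P_{t-s}v_p(s),\quad0\le s\le t .
\end{equation}
In particular, $v_p\le M:=e^{aT}\|\varphi\|_\infty$ on $[0,T]$. Likewise a $p$-steady state $w$ satisfies $w\le e^aP_1w$, so it is bounded by \eqref{eq.ultra}.

In the next two estimates $0<\tau\le t\le T$, and $C$ is independent of $\tau$, $t$ and $p\in(1,\infty]$. Taking $\eta=0$ in \eqref{eq.sub} gives $\Phi_p(v_p)\le(av_p-v_p',v_p)$, whence
\begin{equation}\label{eq.e1}
\int_0^\tau\Phi_p(v_p)\,dr\le\tfrac12\|\varphi\|_2^2-\tfrac12\|v_p(\tau)\|_2^2+C\tau .
\end{equation}
Since $J_p(v_p)$ is nonincreasing in time and $J_p\le\Phi_p$, it follows that $\tau J_p(v_p(\tau))\le C$. By \eqref{eq.en},
\begin{equation}\label{eq.e2}
\Phi_p(v_p(t))+\int_\tau^t\|v_p'\|_2^2\,dr\le\frac C\tau .
\end{equation}

\begin{remark}\label{rem.weak}
Let $\WW=\{\eta\in L^2(0,T;V):\eta'\in L^2(0,T;V^*)\}$.

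(a) Let $p<\infty$ and let $z$ be a bounded $p$-solution. Taking $\eta=z\pm\xi$ with $\xi\in C_c^\infty(D)$ and using density, we get $(z',\xi)+\cA_p(z;\xi)=0$ for all $\xi\in V$. Hence $v_p\in\WW$ by \eqref{eq.e1}, and $v_p$ is a bounded weak solution of \eqref{eq.P}. It is the only one: test the difference of two equations with the difference of the solutions and apply Gronwall's lemma. In the same way a $p$-steady state is a weak solution of \eqref{eq.E}, that is, a strictly positive $w\in V$ with $\cA_p(w;\xi)=0$ for all $\xi\in V$. Conversely, such a $w$ lies in $K_p$ (take $\xi=w$), so it is a $p$-steady state.

(b) The $\infty$-steady states are by definition the weak solutions of \eqref{eq.EO}. A weak solution of \eqref{eq.PO} in the sense of \cite{K1} is a $K_\infty$-valued $z\in C([0,T];L^2(D))\cap L^2(0,T;V)$ with $z(0)=\varphi$ such that
\[
\int_0^s\big[\langle\eta',\eta-z\rangle+\cA_\infty(z;\eta-z)\big]\,dt\ge\tfrac12\|\eta(s)-z(s)\|_2^2-\tfrac12\|\eta(0)-\varphi\|_2^2
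\]
for all $s\le T$ and all $K_\infty$-valued $\eta\in\WW$. (The constraints are imposed for a.e.\ $t$.) The function $z=v$ qualifies, because by \eqref{eq.sol} the integrand is at least $\frac12\frac d{dt}\|\eta-v\|_2^2$. Given any weak solution $z$, take $\eta=v(\cdot+h)$ with $h>0$. By \eqref{eq.sol} for $v(\cdot+h)$, tested with $z$, the integrand is at most $a\|\eta-z\|_2^2$. Therefore $\|v(s+h)-z(s)\|_2\le e^{as}\|v(h)-\varphi\|_2$, and $h\to0$ gives $z=v$.

(c) For $p<\infty$ and $t>0$, Duhamel's formula and (F2) give $v_p(t)\in C_0(D)$. The $L^\infty$ limits $v(t)$, $u_p$ and $u$ obtained below thus have versions in $C_0(D)$ too. For these versions the essential suprema in our theorems are ordinary suprema.
\end{remark}

\section{Asymptotics as \texorpdfstring{$p\to\infty$}{p tends to infinity} for parabolic equations}

In this section $a\ge0$ and $T>0$ are arbitrary. We first show that $v_p$ nearly satisfies the constraint, uniformly up to the boundary of $D_0$.

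\begin{lemma}\label{lm.over}
For every $\tau\in(0,T]$,
\[
\lim_{p\to\infty}\ \sup_{\tau\le t\le T}\|(v_p(t)-1)^+\|_{L^\infty(G)}=0 .
\]
If $\varphi\in C_0(D)$, the same holds for $\tau=0$.
\end{lemma}
\begin{proof}
Put $z_p=(v_p-1)^+$, $F=\BR^d\setminus D_0$ and $F_r=\{x:\operatorname{dist}(x,F)<r\}$.

\textbf{Step 1.} Let $\eps>0$ and $0<\sigma\le t\le T$. Split $G$ into the set where $v_p(t)\le1+\eps$, the set where $b<\eps$, and the rest. This gives
\[
\int_Fz_p(t)\,dm=\int_Gz_p(t)\,dm\le\eps\,m(D)+M\,m(\{0<b<\eps\})+\frac{p+1}{\eps(1+\eps)^p}B_p(v_p(t)).
\]
By \eqref{eq.e2}, $B_p(v_p(t))\le C/\sigma$. Letting $p\to\infty$ and then $\eps\to0$, we obtain
\begin{equation}\label{eq.L1}
\lim_{p\to\infty}\ \sup_{\sigma\le t\le T}\|z_p(t)\|_{L^1(F)}=0 .
\end{equation}

\textbf{Step 2.} Since $D_0$ is Lipschitz, there is $c>0$ such that $m(F\cap B(y,r))\ge cr^d$ for $y\in F$ and $r\le1$. Hence, with $h=r^{2\alpha}$,
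\begin{equation}\label{eq.kappa}
\int_Fg_h(x-y)\,dy\ge\kappa:=c\min_{|y|\le2}g(y)>0,\quad x\in F_r,\ r\le1 .
\end{equation}
Define
\[
\omega(\tau,r)=\limsup_{p\to\infty}\sup_{\tau\le t\le T}\|z_p(t)\|_{L^\infty(F_r)},\qquad\omega(\tau)=\lim_{r\searrow0}\omega(\tau,r)\le M .
\]
Fix $0<\sigma<\tau$ and $\rho\in(0,1)$, and take $r<\rho$ so small that $h=r^{2\alpha}<\tau-\sigma$. By \eqref{eq.dom} and (F2),
\[
z_p(t)\le e^{ah}-1+e^{ah}\,g_h*z_p(t-h),\quad t\in[\tau,T].
\]
At a point of $F_r$, split the convolution into integrals over $F$, $F_\rho\setminus F$ and $\BR^d\setminus F_\rho$. The first tends to zero uniformly as $p\to\infty$, by \eqref{eq.L1} and the boundedness of $g_h$. In the second the kernel has mass at most $1-\kappa$, by \eqref{eq.kappa}. In the third, $|x-y|\ge\rho-r$. Thus
\[
\omega(\tau,r)\le e^{ah}-1+e^{ah}\Big((1-\kappa)\,\omega(\sigma,\rho)+M\int_{|y|\ge\rho/r-1}g(y)\,dy\Big).
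\]
Letting $r\to0$ and then $\rho\to0$ gives $\omega(\tau)\le(1-\kappa)\omega(\sigma)$ whenever $0<\sigma<\tau\le T$. Applying this along $n$ decreasing positive times yields $\omega(\tau)\le(1-\kappa)^nM$ for every $n$. So $\omega(\tau)=0$. As $G\subset F_r$ for all $r$, the first assertion follows.

If $\varphi\in C_0(D)$, then $e^{at}g_t*\varphi\to\varphi$ uniformly as $t\to0$. Since $v_p(t)\le e^{at}g_t*\varphi$ and $\varphi\le1$ on $G$, we get $\sup_p\|z_p(t)\|_{L^\infty(G)}\to0$ as $t\to0$. This gives the second assertion.
\end{proof}

\begin{theorem}\label{th.p}
As $p\to\infty$, the following hold.
\begin{enumerate}
\item[\rm(i)] $\sup_{\delta\le t\le T}\|v_p(t)-v(t)\|_\infty\to0$ for $\delta\in(0,T]$, and also for $\delta=0$ if $\varphi\in C_0(D)$.
\item[\rm(ii)] $v_p\to v$ in $L^2(0,T;V)$. In particular, \eqref{eq.a} holds.
\item[\rm(iii)] If $\varphi\in V$, then $v_p'\to v'$ in $L^2((0,T)\times D)$.
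\end{enumerate}
\end{theorem}
\begin{proof}
(i) Fix $\theta\in(0,1)$. Put $\eps_p=\|b\|_\infty\theta^{p-1}$ and $z(t)=\theta e^{-\eps_pt}v(t)$. Since $0\le z\le\theta$ on $G$, we have $\beta_p(z)\le\eps_pz$. So for $0\le\xi\in V$,
\[
(z',\xi)+\cA_p(z;\xi)\le\theta e^{-\eps_pt}\big[(v',\xi)+\cA_\infty(v;\xi)\big]\le0 .
\]
By Lemma \ref{lm.comp}, $z\le v_p$, and therefore
\begin{equation}\label{eq.low}
v(t)-v_p(t)\le(1-\theta e^{-\eps_pT})M,\quad t\in[0,T].
\end{equation}
Now let $0<\tau\le\delta/2$. By Lemma \ref{lm.over}, for large $p$ we have $\theta v_p(t)\in K_\infty$ for $t\in[\tau,T]$. Since $\beta_p\ge0$, the function $\theta v_p$ is then an $\infty$-subsolution on $[\tau,T]$. Moreover $\theta v_p(\tau)\le e^{a\tau}P_\tau\varphi$ by \eqref{eq.dom}. Lemma \ref{lm.comp} and \eqref{eq.ultra} give
\begin{equation}\label{eq.up}
v_p(t)-v(t)\le(1-\theta)M+C_\delta\|e^{a\tau}P_\tau\varphi-v(\tau)\|_2,\quad t\in[\delta,T],
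\end{equation}
with $C_\delta$ independent of $p,\tau,\theta$. The last norm tends to zero with $\tau$. In \eqref{eq.low} and \eqref{eq.up} let $p\to\infty$, then $\tau\to0$ and $\theta\to1$. This proves (i) for $\delta>0$. If $\varphi\in C_0(D)$, we may take $\tau=0$. Lemma \ref{lm.comp} then gives $\theta v_p\le v$ on $[0,T]$ for large $p$, which replaces \eqref{eq.up}.

(ii) By (i) and the bound $v_p\le M$, we have $v_p\to v$ in $L^2((0,T)\times D)$. By \eqref{eq.e1} the convergence also holds weakly in $L^2(0,T;V)$. Use \eqref{eq.e1} on $(0,\tau)$, and \eqref{eq.sub} with $\eta=v(t)$ on $(\tau,T)$:
\[
\frac12\int_0^T\EE(v_p)\,dt\le\frac{\|\varphi\|_2^2-\|v_p(\tau)\|_2^2}2+C\tau+\int_\tau^T\Phi_p(v)\,dt+\int_\tau^T(av_p-v_p',v_p-v)\,dt .
\]
The last integral tends to zero as $p\to\infty$, by \eqref{eq.e2}. Letting $p\to\infty$ and then $\tau\to0$, and using \eqref{eq.Phi}, we get $\limsup_p\int_0^T\EE(v_p)\,dt\le\int_0^T\EE(v)\,dt$. Hence the weak convergence is strong.

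(iii) Now $\varphi\in K_\infty$. By \eqref{eq.en}, \eqref{eq.Phi} and the lower semicontinuity of $\EE$,
\begin{align*}
\limsup_{p\to\infty}\int_0^T\|v_p'\|_2^2\,dt&=\limsup_{p\to\infty}\big[J_p(\varphi)-J_p(v_p(T))\big]\\
&\le J_\infty(\varphi)-J_\infty(v(T))=\int_0^T\|v'\|_2^2\,dt .
\end{align*}
So $v_p'\to v'$ weakly, and then strongly.
\end{proof}

\section{Eigenvalues and a priori bounds}

The condition $a<\lambda_1^{D_0}$ will keep solutions bounded, and the condition $a>\lambda_1^D$ will keep them away from zero. For bounded $q\ge0$, let $\lambda_1^D[q]$ be the infimum of $\EE(w)+(qw,w)$ over $w\in V$ with $\|w\|_2=1$.

\begin{proposition}\label{prop.cut}
Let $q_k\ge0$ be bounded functions which vanish on $D_0$ and increase to $\infty$ a.e.\ on $G$. Then $\lambda_1^D[q_k]\nearrow\lambda_1^{D_0}$.
\end{proposition}
\begin{proof}
The sequence increases to some $\lambda$, and testing with $\psi_{D_0}$ shows that $\lambda\le\lambda_1^{D_0}$. Choose $w_k\in V$ with $\|w_k\|_2=1$ and $\EE(w_k)+(q_kw_k,w_k)\le\lambda+1/k$. A subsequence converges in $L^2$ and a.e.\ to some $w$. By Fatou's lemma, $\EE(w)\le\lambda$ and $w=0$ on $G$. By (F1), $w\in H^\alpha_0(D_0)$, so $\lambda_1^{D_0}\le\lambda$.
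\end{proof}

\begin{corollary}\label{cor.coer}
Let $a<\lambda_1^{D_0}$ and $p_0>1$. There are $c,C>0$ such that $J_p(w)\ge c\|w\|_2^2-C$ for all $p\in[p_0,\infty]$ and $0\le w\in K_p$.
\end{corollary}
\begin{proof}
Choose $k$ with $\lambda_1^D[kb]>a$. Choose $R\ge1$ such that $R^{p-1}\ge k(p+1)/2$ for all $p\in[p_0,\infty)$. Considering the sets $\{w>R\}$ and $\{w\le R\}$, we get $k(bw,w)\le2B_p(w)+kR^2\|b\|_1$. This also holds for $p=\infty$. Hence $2J_p(w)\ge(\lambda_1^D[kb]-a)\|w\|_2^2-kR^2\|b\|_1$.
\end{proof}

\begin{lemma}\label{lm.pos}
Let $a>\lambda_1^D$ and $p_0>1$. There is $\eps>0$ such that for every $p\in[p_0,\infty]$, every $p$-solution $w$ on $[0,\infty)$ with $w(0)\ge0$, and every $t\ge0$,
\[
w(t)\ge e^{\lambda_1^Dt}P_t(w(0)\wedge\eps\psi_D),\qquad(w(t),\psi_D)\ge(w(0)\wedge\eps\psi_D,\psi_D).
\]
In particular, a nonzero, nonnegative, time-independent $p$-solution is a $p$-steady state.
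\end{lemma}
\begin{proof}
Take $\eps\in(0,1]$ with $\|b\|_\infty\eps^{p_0-1}\le a-\lambda_1^D$, and let $z(t)$ be the right-hand side of the first inequality. Then $0\le z\le\eps\psi_D\le\eps$, so $z(t)\in K_p$ for $t>0$, and
\[
(z',\xi)+\cA_p(z;\xi)=(\beta_p(z)-(a-\lambda_1^D)z,\xi)\le0,\quad0\le\xi\in V .
\]
By Lemma \ref{lm.comp}, $z\le w$. The second inequality follows because $(z(t),\psi_D)$ does not depend on $t$. Finally, if $w(0)\ne0$, then $z(1)$ is continuous and strictly positive in $D$ by (F2).
\end{proof}

\section{Uniqueness results for elliptic problems}

The following inequality applies to the equation and to the obstacle problem alike. The reason is that the Picone test function, suitably scaled, moves a steady state pointwise towards a given admissible function, and so respects the constraint.

\begin{lemma}\label{lm.pic}
Let $p\in(1,\infty]$, let $z$ be a $p$-steady state, and let $w\in K_p$ be bounded and nonnegative. Then
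\[
\cA_p(w;w-z)\ge0,
\]
and equality is possible only if $w$ is a constant multiple of $z$.
\end{lemma}
\begin{proof}
Recall that $z$ is bounded. For $\eps>0$ put $z_\eps=z+\eps$ on $\BR^d$ and $\xi_\eps=w-w^2/z_\eps\in V\cap L^\infty(D)$. We claim that $z-\eps\xi_\eps\in K_p$. For $p<\infty$ this holds by boundedness. For $p=\infty$, the function $s=\eps w/z_\eps$ takes values in $[0,1]$ on $G$, so there
\[
z-\eps\xi_\eps=z+s(w-z_\eps)\le(1-s)z+sw\le1 .
\]
This proves the claim, and \eqref{eq.sol} gives $\cA_p(z;\xi_\eps)\le0$. Adding this nonpositive term to $\cA_p(w;w-z)$, we obtain
\begin{align*}
\cA_p(w;w-z)\ge{}&\big[\EE(w)-\EE(z,w^2/z_\eps)\big]\\
&+\big[(\beta_p(w)-aw,w-z)+(\beta_p(z)-az,\xi_\eps)\big].
\end{align*}
Expanding the square shows that the first bracket equals
\[
\iint_{\BR^d\times\BR^d}z_\eps(x)z_\eps(y)\Big(\frac{w(x)}{z_\eps(x)}-\frac{w(y)}{z_\eps(y)}\Big)^2j(x-y)\,dx\,dy ;
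\]
this is Picone's identity. As $\eps\to0$, we have $z\xi_\eps\to w(z-w)$ boundedly and a.e.\ in $D$. So the second bracket tends to $0$ if $p=\infty$, and to
\[
\int_Dbw(w^{p-1}-z^{p-1})(w-z)\,dm\ge0
\]
if $p<\infty$. By Fatou's lemma,
\[
\cA_p(w;w-z)\ge\iint_{D\times D}z(x)z(y)\Big(\frac{w(x)}{z(x)}-\frac{w(y)}{z(y)}\Big)^2j(x-y)\,dx\,dy .
\]
Both assertions follow.
\end{proof}

\begin{proposition}\label{prop.uniq}
Let $p\in(1,\infty]$ and let $z$ be a $p$-steady state.
\begin{enumerate}
\item[\rm(i)] If $p<\infty$, then $\lambda_1^D<a<\lambda_1^{D_0}$.
\item[\rm(ii)] If $a>\lambda_1^D$, then $z$ is the only $p$-steady state.
\item[\rm(iii)] The function $t\mapsto\|v_p(t)-z\|_2$ is nonincreasing.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) From $\cA_p(z;\psi_D)=0$ we get $(a-\lambda_1^D)(z,\psi_D)=(bz^p,\psi_D)>0$. Next let $w=\psi_{D_0}$. It vanishes on $G$, so it is not a multiple of $z$, and $\cA_p(w;z)=\cA_p(z;w)=0$. By Lemma \ref{lm.pic},
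\[
0<\cA_p(w;w-z)=(\lambda_1^{D_0}-a)\|w\|_2^2 .
\]

(ii) Let $w\ne z$ be another steady state. By \eqref{eq.sol}, $\cA_p(w;w-z)\le0$, so $w=\theta z$ by Lemma \ref{lm.pic}. Exchanging $w$ and $z$ if necessary, we may assume that $0<\theta<1$. If $p<\infty$, then
\[
0=\cA_p(w;z)-\theta\cA_p(z;z)=(\theta^p-\theta)(bz^p,z)<0 .
\]
If $p=\infty$, then $w+(1-\theta)\psi_D\in K_\infty$, and \eqref{eq.sol} gives
\[
0\le\cA_\infty(w;\psi_D)=(\lambda_1^D-a)(w,\psi_D)<0 .
\]
Either way we have a contradiction.

(iii) By \eqref{eq.sol} and Lemma \ref{lm.pic}, $(v_p',v_p-z)\le-\cA_p(v_p;v_p-z)\le0$ for a.e.\ $t$.
\end{proof}

\section{Existence of steady states and asymptotics}

Throughout this section $\lambda_1^D<a<\lambda_1^{D_0}$. We write $u_p$ for the unique $p$-steady state, once it is known to exist, and $u=u_\infty$. One compactness lemma gives existence and serves for all three remaining limits.

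\begin{lemma}\label{lm.cpt}
Suppose that either $p_n=p\in(1,\infty]$ for all $n$, or $1<p_n\to p=\infty$. Let $0\le w_n\in K_{p_n}$ satisfy
\[
aw_n+f_n\in\partial\Phi_{p_n}(w_n),\qquad\|f_n\|_2\to0,\qquad\inf_n\,(w_n,\psi_D)>0 .
\]
Then $u_p$ exists, $w_n\to u_p$ in $V$, and $J_{p_n}(w_n)\to J_p(u_p)$.
\end{lemma}
\begin{proof}
We have $2B_{p_n}(w_n)\le(\beta_{p_n}(w_n),w_n)$. So \eqref{eq.vi} with $\eta=0$ gives
\[
2J_{p_n}(w_n)\le\cA_{p_n}(w_n;w_n)\le(f_n,w_n).
\]
By Corollary \ref{cor.coer}, $\|w_n\|_2$ is bounded, and hence so is $\Phi_{p_n}(w_n)$. Any subsequence thus has a further subsequence along which $w_n\to w$ weakly in $V$, in $L^2$ and a.e. Along it,
\begin{equation}\label{eq.lsc}
\EE(w)\le\liminf_n\EE(w_n),\qquad B_p(w)\le\liminf_nB_{p_n}(w_n)
\end{equation}
by Fatou's lemma. (If finite $p_n$ tend to $\infty$, the integrand of $B_{p_n}(w_n)$ tends to $\infty$ on $G\cap\{w>1\}$, so this set is null.) By \eqref{eq.lsc}, \eqref{eq.sub} and \eqref{eq.Phi}, for every $\eta\in K_p$,
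\[
\Phi_p(w)\le\liminf_n\Phi_{p_n}(w_n)\le\limsup_n\Phi_{p_n}(w_n)\le\Phi_p(\eta)+a(w,w-\eta).
\]
Thus $aw\in\partial\Phi_p(w)$. Since $w\ge0$ and $(w,\psi_D)>0$, Lemma \ref{lm.pos} shows that $w$ is a $p$-steady state. Taking $\eta=w$ gives $\Phi_{p_n}(w_n)\to\Phi_p(w)$. By \eqref{eq.lsc} this forces $\EE(w_n)\to\EE(w)$, so $w_n\to w$ in $V$. By Proposition \ref{prop.uniq}(ii), the limit does not depend on the subsequence.
\end{proof}

\subsection{Asymptotics as \texorpdfstring{$t\to\infty$}{t tends to infinity}}

The next theorem contains \eqref{eq.b} and \eqref{eq.c}. Together with Proposition \ref{prop.uniq}(i), it also gives the solvability criterion for \eqref{eq.E}.

\begin{theorem}\label{th.t}
For every $p\in(1,\infty]$ there is a unique $p$-steady state $u_p$, and
\[
\|v_p(t)-u_p\|_\infty+\|v_p(t)-u_p\|_V\to0\quad\text{as }t\to\infty .
\]
\end{theorem}
\begin{proof}
By \eqref{eq.en} and Corollary \ref{cor.coer}, $\int_1^\infty\|v_p'\|_2^2\,dt<\infty$. So there are times $t_n\to\infty$ at which \eqref{eq.sol} holds and $\|v_p'(t_n)\|_2\to0$. By Lemma \ref{lm.pos} and (H2), Lemma \ref{lm.cpt} applies to $w_n=v_p(t_n)$ and $f_n=-v_p'(t_n)$. Thus $u_p$ exists and
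\begin{equation}\label{eq.lim}
\|v_p(t)-u_p\|_2\to0,\qquad J_p(v_p(t))\to J_p(u_p)
\end{equation}
along $t=t_n$. Both quantities are nonincreasing in $t$, by Proposition \ref{prop.uniq}(iii) and \eqref{eq.en}. Hence \eqref{eq.lim} holds as $t\to\infty$.

Apply Lemma \ref{lm.comp} on $[t-1,t]$ to $v_p$ and $u_p$, in both orders. By \eqref{eq.ultra} and Proposition \ref{prop.uniq}(iii),
\begin{equation}\label{eq.sm}
\|v_p(t)-u_p\|_\infty\le e^a\|g\|_2\,\|v_p(s)-u_p\|_2,\quad s\ge0,\ t\ge s+1 .
\end{equation}
This proves the uniform convergence. It follows that $B_p(v_p(t))\to B_p(u_p)$; for $p=\infty$ both sides vanish. Now \eqref{eq.lim} gives $\EE(v_p(t))\to\EE(u_p)$, and so $v_p(t)\to u_p$ in $V$.
\end{proof}

\subsection{Asymptotics as \texorpdfstring{$p\to\infty$}{p tends to infinity} for elliptic equations}

It remains to prove \eqref{eq.d}. The same estimate extends Theorem \ref{th.p}(i) to unbounded time intervals.

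\begin{theorem}\label{th.e}
As $p\to\infty$,
\[
\|u_p-u\|_\infty+\|u_p-u\|_V\to0\qquad\text{and}\qquad\sup_{t\ge\delta}\|v_p(t)-v(t)\|_\infty\to0
\]
for every $\delta>0$. If $\varphi\in C_0(D)$, then $\delta=0$ is allowed.
\end{theorem}
\begin{proof}
By Lemma \ref{lm.pos} and Theorem \ref{th.t}, $(u_p,\psi_D)\ge(\varphi\wedge\eps\psi_D,\psi_D)>0$ with one $\eps$ for all $p\ge2$. Lemma \ref{lm.cpt} with $f_n=0$ therefore shows that $u_p\to u$ in $V$.

For $s>0$ put $\gamma(s)=e^a\|g\|_2\|v(s)-u\|_2$. By Theorem \ref{th.t}, $\gamma(s)\to0$ as $s\to\infty$. Since $v_p(s)-u_p\to v(s)-u$ in $L^2$, \eqref{eq.sm} gives
\[
\limsup_{p\to\infty}\sup_{t\ge s+1}\|v_p(t)-u_p\|_\infty\le\gamma(s),\qquad\sup_{t\ge s+1}\|v(t)-u\|_\infty\le\gamma(s).
\]
Taking $t=s+1$ and using Theorem \ref{th.p}(i), we get $\limsup_p\|u_p-u\|_\infty\le2\gamma(s)$ for every $s$. Hence $u_p\to u$ uniformly. The same two bounds, with Theorem \ref{th.p}(i) on $[\delta,s+1]$, then give
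\[
\limsup_{p\to\infty}\sup_{t\ge\delta}\|v_p(t)-v(t)\|_\infty\le2\gamma(s).
\]
Letting $s\to\infty$ completes the proof.
\end{proof}

\end{document}
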